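\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}

\title{A short proof of the optimal Yoccoz inequality for near-parabolic quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapiamba proved that the $p/q$-limb of the Mandelbrot set has diameter comparable to $1/q^2$ when the continued fraction of $p/q$ has bounded length, together with a version for nested satellite limbs. We give a short proof of the full theorem. In place of a description of the limits of external rays, we use the fact that a periodic ray cannot reach its landing point if pulling it back for one period contracts too strongly.
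\end{abstract}
\maketitle

\section{Introduction}

For $\alpha\in\C$ put $Q_\alpha(z)=e^{2\pi i\alpha}z+z^2$, and write $\M$ for the set of parameters with connected Julia set. This is the Mandelbrot set, in a coordinate that turns the main cardioid into the upper half-plane. Deleting a parabolic parameter $\alpha$ cuts off a bounded piece $\LL_\alpha$ of $\M$, the \emph{limb} at $\alpha$.

Bounds on limbs enter Yoccoz's work on the local connectivity of $\M$ through the Pommerenke--Levin--Yoccoz inequality \cite{Pom,Lev,Hub}, which gives $\Diam\LL_{p/q}=O(1/q)$. Milnor \cite{Mil1} conjectured the bound $O(1/q^2)$. Kapiamba \cite{K1,K2} proved it, with a matching lower bound, for continued fractions of bounded length.

Let $\mathbb Q_m$ consist of the numbers
$$\cfrac{\varepsilon_1}{a_1+\cfrac{\varepsilon_2}{\ddots+\cfrac{\varepsilon_m}{a_m}}},\qquad \varepsilon_i=\pm1,\quad a_i\in\Z_{\ge2}.$$
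Given reduced fractions $p_1/q_1,\dots,p_{N_1}/q_{N_1}$, start at the parameter $p_1/q_1$. Enter the satellite component attached there, go to its boundary point of internal angle $p_2/q_2$, and continue in this way. The last parameter reached has \emph{combinatorics} $\langle p_i/q_i\rangle_{i=1}^{N_1}$.

\begin{theorem}[Kapiamba]\label{main}
Given $N_1,N_2\ge1$, there are $\epsilon>0$ and $C>1$ with the following property. Let $\alpha$ have combinatorics $\langle p_i/q_i\rangle_{i=1}^{N_1}$, where every $p_i/q_i$ lies in $\mathbb Q_1\cup\dots\cup\mathbb Q_{N_2}$ and $|p_i/q_i|<\epsilon$ for $i\ge2$. Then
$$\frac{C^{-1}}{\prod_i q_i^2}<\Diam\LL_\alpha<\frac{C}{\prod_i q_i^2}.$$
\end{theorem}

For $N_1=1$ this says that $\Diam\LL_{p/q}\asymp1/q^2$ on each $\mathbb Q_m$. The theorem has been applied to the quasiconformal geometry of satellite copies of $\M$ in \cite{LP}. For recent work on local connectivity with near-parabolic combinatorics, see \cite{KL,KKL}.

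The proof in \cite{K1,K2} describes the escaping sets of Lavaurs maps and, by quasiconformal surgery, their parameter analogues. It then follows the limits of dynamical and parameter rays through a tower of renormalizations, and encloses each limb in pieces of parameter rays. We need none of these constructions, and we never identify the limit of a ray.

Here is the idea for $\LL_{1/q}$. The ray with binary angle $(10^{q-1})^\infty$ must land at the fixed point $0$. For about $q$ generations it follows the ray of angle $1/2$, which leads it towards the other preimage $0'$ of $0$. If pulling back for one period made it very small, it would be trapped and could not land at $0$. This forces the point of potential about $2^{-q}$ on the ray of angle $0$ to lie at a definite distance from the Julia set. But that ray needs about $1/\alpha$ generations to cross the parabolic gate, so $q-1/\alpha$ is bounded. In general, an induction on binary words replaces the induction on renormalized rays.

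We share with \cite{K1} the use of finite towers of parabolic renormalizations, which go back to Shishikura \cite{Sh1} and Epstein \cite{Eps}. We quote the classical theory of a single implosion \cite{DH,Lav,Sh1,Sh2}, in the form recorded in \cite{K3}. Our Proposition \ref{tower} is a variant of the lifting of petals in \cite{K3}, and we prove it here. Distortion control for pullbacks of bounded degree is familiar from \cite{Man,CJY}. The trapping argument is modeled on the proof in \cite{DH} that landing at a repelling point is stable.

In \S\ref{implosion} we set up the combinatorics and iterate the implosion theorem. The main new argument is in \S\ref{rays}, which uses no implosion. We combine the two in \S\ref{limbs}.

\section{Parabolic implosion}\label{implosion}

We argue with sequences. Most objects depend on an index $n$, which we omit. Limits and the symbols $O$, $o$, $\asymp$, $\sim$ refer to $n\to\infty$.

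\subsection{Continued fractions and external angles}\label{words}

We write angles as binary sequences. For a word $A$ of length $|A|$, the \emph{rays of $A$} are the external rays whose angles are shifts of $A^\infty$.

The angles of satellite limbs are given by a classical algorithm \cite{BS,Dou}. A state consists of a hyperbolic component $\HH$ and two Farey neighbors in $[0,1]$, each labeled by a word. Initially $\HH$ is the upper half-plane, and $0/1$ and $1/1$ are labeled $0$ and $1$. Call the two labels $A$ and $B$, in either order. There are two moves.
\begin{itemize}
\item A \emph{Farey move} keeps $A$ and replaces the fraction labeled $B$ by the mediant, labeled $AB$.
\item A \emph{satellite move} replaces $\HH$ by the component attached at the mediant, and labels $0/1$ and $1/1$ by $AB$ and $BA$ in lexicographic order.
\end{itemize}
In every state $AB\ne BA$, and the label of $p/q$ has length $q$ times the period of $\HH$. Let $\alpha\in\partial\HH$ have the mediant as its internal angle. We use the following standard facts.

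\begin{itemize}
\item[(F1)] At $\alpha$, the repelling petals form one cycle of period $|AB|$, and a ray of $AB$ lands through each of them. Exactly two hyperbolic components have $\alpha$ on their boundary: $\HH$, and a component of period $|AB|$ in $\LL_\alpha$. Throughout $\LL_\alpha$, the rays of $AB$ land on a cycle with the same period as $\HH$. See \cite{DH,Mil2}.
\item[(F2)] The landing point of a periodic ray is a continuous function on $\M$. See \cite[Proposition 5.1]{Sch}.
\end{itemize}
At an integer parameter, the ray of angle $0$ lands through the only repelling petal, and two components of period one meet there.

Fix $N_1,N_2$ and a sequence $\alpha_n$ with combinatorics as in Theorem \ref{main}, such that $p_i/q_i\to0$ for $i\ge2$. To prove the theorem, it suffices to find a subsequence on which $\Diam\LL_{\alpha_n}\asymp\prod q_i^{-2}$. Reduce the fractions modulo $1$, and apply the algorithm until the mediant is $\alpha_n$.

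A \emph{run} is a maximal string of Farey moves keeping the same word. The operations $y\mapsto-y$, $y\mapsto y+a$ with $a\in\Z$, and $y\mapsto1/y$ change the length of a regular continued fraction by a bounded amount. So the number of runs is bounded. Passing to a subsequence, we may assume that the pattern of runs and satellite moves is fixed, and that the length of each run is constant or tends to infinity. In the second case the run is \emph{long}. Every satellite move is followed immediately by a long run. If there is no long run then $\alpha_n$ is constant, so we assume that there are $N\ge1$ of them.

We attach the following data to the $j$th long run. It has length $k$ and takes place in a component $\HH$. It starts with labels $A,B$ on fractions $p/q,p'/q'$, and it keeps $A$. Put $P=|A|$ and note that $|B|\le P$. Let $\beta\in\partial\HH$ have internal angle $p/q$, so that at $\beta$ the rays of $A$ land on the parabolic cycle. The \emph{distinguished cycle} is the one that is attracting in $\HH$. Write its multiplier as $e^{2\pi i\nu}$, and define $x$ and $t$ by
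$$\nu=\frac{px+p'}{qx+q'},\qquad t=\frac1x.$$
Thus $t=0$ at $\beta$, and the run ends with the fractions $x=\infty$ and $x=k$.

We use $ABA^{k-1}$ instead of $A^kB$ as the label of $x=k$. The pairs $(A,A^kB)$ and $(A,ABA^{k-1})$ are conjugate by $A^{k-1}$. Hence later words change only by cyclic permutations, and the two labels still do not commute. The label of any fraction with $k\le x\le k+1$ is, up to cyclic permutation, a product of the words $ABA^{k-1}$ and $ABA^k$.

Finally, append a satellite move, and define data for $j=N+1$ as if a run followed it. For this index $\beta=\alpha_n$ and $P=\prod q_i$.

Mark the data for $j+1$ with a tilde. Then $\tilde\beta$ is the point $x=k+r$, where $r\in[0,1]$ is a rational number independent of $n$. If $q_*$ is its denominator, then
\begin{equation}\label{period}
\tilde P\sim q_*kP.
\end{equation}
Either $\tilde\HH=\HH$, and $\tilde x$ is the image of $x-k$ under a fixed element of $GL_2(\Z)$; or $\tilde\HH$ is the satellite attached at $\tilde\beta$, and $\tilde x$ is such an image of $\tilde\nu$.

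\subsection{Gates for near-parabolic maps}

Let $\FF$ be the class of holomorphic maps $h$, defined on a domain $V\ni0$, such that $h(0)=0$ and $h:V\setminus\{0\}\to\C^*$ is a branched covering with simple critical points and exactly one critical value. It contains $Q_\alpha$, once the nonzero preimage of $0$ is removed from the domain. For $\kappa,M>0$ put
$$\Omega^+=\{w:\re w>M-\kappa|\im w|\},\qquad\Omega^-=-\Omega^+,\qquad\Omega_x=\Omega^+\cap(x+\Omega^-).$$
To \emph{shrink} these domains is to decrease $\kappa$ and increase $M$.

A sequence of orbit segments is \emph{sparse} if, for every $\eta>0$, the number of times they spend outside the disk $\D_\eta$ is bounded. It is \emph{negligible} if the segments converge uniformly to $0$.

Consider holomorphic families $f=f_{n,t}$, $|t|<t_0$, with a marked point $cv$ and a distinguished cycle of multiplier $e^{2\pi i\nu}$. Assume that $x=1/t$ is a real M\"obius function of $\nu$. Put $\Exp(w)=e^{\pm2\pi iw}$, choosing the sign so that this cycle is attracting exactly when $|\Exp(-x)|<1$. We write as if the sign were $+$; the other case is symmetric.

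The next definition concerns $t=0$, and those $t$ for which $\re x$ is large and $\im x$ lies in an arbitrary bounded interval. Limits are taken as $n\to\infty$ and $t\to0$ through such values.

\begin{definition}
A \emph{gate} of period $P$ for $f$ consists of locally injective maps $\Phi:\Omega_x\to\C^*$, holomorphic in $(t,w)$, with $\Phi(w+1)=f^P(\Phi(w))$. We write $\Phi^+=\Phi$ and $\Phi^-=\Phi(x+\cdot)$. For $t=0$ there are instead two separate maps $\Phi^\pm$ on $\Omega^\pm$. We require the following.
\begin{itemize}
\item[(G1)] The maps $\Phi^\pm$ converge locally uniformly on $\Omega^\pm$ to locally injective maps into $\C^*$. The limits do not depend on how $t\to0$.
\item[(G2)] The orbits of length $P$ of any points $\Phi(w)$ are sparse. They are negligible if $w\to\infty$ and $w-x\to\infty$. For $t=0$ this applies to $\Phi^\pm(w)$, without the condition on $w-x$.
\item[(G3)] A sparse orbit of length $O(P)$ takes $cv$ to $\Phi^+(w_{cv})$, where $w_{cv}$ converges to a point $w_*\in\Omega^+$.
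\item[(G4)] For $t\ne0$, $\Phi(w)$ tends to a point of the distinguished cycle as $\im w\to+\infty$. There are \emph{horn maps} $H$, holomorphic in $(t,w)$ and commuting with $w\mapsto w+1$, with $H(w)-w\to0$ as $\im w\to+\infty$. Their projections under $\Exp$ converge locally uniformly to a map in $\FF$ with critical value $\Exp(w_*)$. Let $D\subset\C$ be the lift of its domain. Near each point of $D\cap\Omega^-$,
$$f^T(\Phi^-(w))=\Phi^+(H(w)+m)$$
along sparse orbits, for a fixed integer $m$ and some $T=O(P)$.
\item[(G5)] For $t=0$, $\Phi^-(w)$ tends to a point of the parabolic cycle as $w\to\infty$. The entire forward orbits of $\Phi^-(w)$ are negligible if $|\im w|\to\infty$.
\end{itemize}
\end{definition}

By (G2), an orbit that follows a horizontal segment in $\Omega_x$ is sparse, since all but boundedly many of its periods lie in $\D_\eta$. With (G3) this gives:
\begin{equation}\label{critical}
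\text{the orbit of $cv$ is sparse up to time $(\re x-C)P$, and for all time if $t=0$.}
\end{equation}

In this language, the classical theory of one implosion reads as follows.

\begin{theorem}\label{classical}
Let $h$ be holomorphic families of maps fixing $0$, with marked points. Suppose that, as $n\to\infty$ and the parameter tends to $0$, they converge locally uniformly to $h_\infty\in\FF$ with $h_\infty'(0)=e^{2\pi ip/q}$. Suppose that the marked points converge to the critical value of $h_\infty$.
\begin{enumerate}
\item This critical value is attracted to $0$ without landing on it. The fixed points of $h^q$ near $0$ are $0$ and one cycle of period $q$. If their multipliers under $h$ are $e^{2\pi i(p/q+\epsilon)}$ and $e^{2\pi i\epsilon'}$, then
\begin{equation}\label{index}
\frac1{\epsilon'}+\frac1{q^2\epsilon}=O(1).
\end{equation}
\item Distinguish either $0$ or the cycle, with multiplier $e^{2\pi i\nu}$. Suppose that the parameter is $t=1/x$, where $x$ is the image of $\nu$ under a fixed element of $GL_2(\Z)$. Then $h$ has a gate $\phi$ of period $q$.
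\item Given $\eta>0$, we can shrink the domains so that $|\phi|<\eta$ and $\log\phi$ has a branch with $|\im\log\phi|\le\eta|\re\log\phi|$. The convergence in \emph{(G1)} holds for this branch too.
\end{enumerate}
\end{theorem}

Part (1) is Fatou's theorem on petals and critical values, with the holomorphic index formula. In (2), $\phi$ is the inverse of the perturbed Fatou coordinate. See \cite{Sh2} for $q=1$ and \cite[\S7 and A.5]{Sh1} for general $q$. Full statements, including the exact value $x$ of the phase, are in \cite[\S\S1--3]{K3}.

Part (3) is visible in the construction in \cite[A.5]{Sh1}. In a local coordinate in which the cycle is $\{z^q=\sigma^q\}$, one has
$$\phi(w)^q=\frac{\sigma^q}{1-e^{-2\pi iq^2\epsilon\,\omega(w)}},$$
where $\omega'$ is uniformly close to $1$ after shrinking. The right side has bounded argument except towards the end where it vanishes. There its logarithm is $\log\sigma^q+2\pi iq^2\epsilon\,\omega+O(1)$. Hence $|\arg\phi|\le C+C\kappa\,\bigl|\log|\phi|\bigr|$.

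\subsection{Gates for polynomials}

We return to the data of \S\ref{words}, with $f=Q_\alpha$ and $cv$ its critical value.

\begin{proposition}\label{tower}
For each $1\le j\le N+1$ there is $t_0>0$ such that the following hold for large $n$.
\begin{enumerate}
\item The map $t\mapsto\alpha$ is defined and univalent on $|t|<t_0$, with derivative $\asymp P^{-2}$.
\item The two cycles that merge at $\beta$ continue over this disk. They are negligible if $t\to0$, and for $t\neq0$ they consist of simple fixed points of $f^P$. The half-planes $\pm\im x>C$ lie in the two hyperbolic components that meet at $\beta$, one in each.
\item If $t\to0$ in any manner, then critical orbits of length $O(P)$ are sparse and stay in $\D_3$.
\item The maps $f$ have a gate of period $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=1$, $\beta$ is a fixed rational number, and we apply Theorem \ref{classical} to $Q_\alpha$. Assume the proposition for $j$. Use $\tau=x-k-r$ as the parameter, and put
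$$h=\Exp\circ(H-x)\circ\Exp^{-1},$$
with marked point $\Exp(w_{cv}-x)$. By (G3) and (G4), Theorem \ref{classical} applies to $h$ as $n\to\infty$ and $\tau\to0$. We have $h'(0)=\Exp(-r-\tau)$, so the limiting rotation number has denominator $q_*$.

\emph{Steps of $h$ are orbits of $f$.} Let $\mathcal C\subset\Omega^-$ be a sufficiently high and narrow cone around the positive imaginary axis. Suppose that $w,w'\in\Omega^-$ satisfy $h(\Exp w)=\Exp w'$. Suppose also that either they converge in $\Omega^-$, with $\lim w\in D$, or they lie in $\mathcal C$ at bounded distance from each other. We claim:
\begin{itemize}
\item[($*$)] A sparse orbit of $f$, of length $kP+O(P)$, takes $\Phi^-(w)$ to $\Phi^-(w')$. It is negligible if $\im w\to\infty$.
\end{itemize}
Indeed, $\Phi^-(w')=\Phi(H(w)+m')$ for an integer $m'=k+O(1)$. So we follow first the orbit in (G4), and then a horizontal segment in $\Omega_x$. The identity in (G4) extends to $\mathcal C$ by analytic continuation. There its $T$ iterates also follow a horizontal segment, so (G2) applies to the whole orbit. This proves ($*$). Note that the length of the orbit is locally constant in $(\tau,w)$.

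By (G3), a sparse orbit takes $cv$ to $\Phi^-(w)$ for a lift $w$ of the marked point of $h$. Any bounded number of further steps of $h$ stay in a compact subset of the limiting domain, away from $0$. So ($*$) and \eqref{period} give (3) for $j+1$. Here we use that an orbit which leaves $\D_3$ never returns.

\emph{The new cycle.} Let $G$ be the lift of $h^{q_*}$ that is close to the identity. Applying ($*$) $q_*$ times gives
$$f^{T_*}\circ\Phi^-=\Phi^-\circ G$$
on a smaller cone, where $T_*\sim q_*kP$. The $q_*$-cycle of $h$ therefore yields a fixed point of $f^{T_*}$ with the same multiplier. Its orbit is negligible as $\tau\to0$.

By \eqref{index}, this orbit is attracting for $\tau$ in a disk tangent to the real axis at $0$. On that disk $0$ is repelling for $h$, so the disk is not in $\HH$. By (F1) it lies in the satellite component at $\tilde\beta$. Hence $\tilde P$ divides $T_*$, and \eqref{period} forces $T_*=\tilde P$. Thus our orbit is the cycle born at $\tilde\beta$. The other cycle is the distinguished cycle for $j$. Now (2) follows from \eqref{index}.

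In both cases described after \eqref{period}, $\tilde x$ is a coordinate of the kind required in Theorem \ref{classical}(2). Moreover, $\tilde t$ is a univalent function of $\tau$ on a fixed disk, with derivative $\asymp1$; in the satellite case this follows from \eqref{index}. Since $|d\alpha/d\tau|\asymp(kP)^{-2}$, we obtain (1).

\emph{The new gate.} Let $\phi$ be the gate of $h$. By Theorem \ref{classical}(3), $\Exp^{-1}\circ\phi$ has a branch $L$ with values in the smaller cone. Put
$$\tilde\Phi=\Phi^-\circ L,$$
and take the horn maps of $h$ as horn maps for $\tilde\Phi$. Then $\tilde\Phi(w+1)=f^{\tilde P}(\tilde\Phi(w))$. Property (G1) and the limits at infinity in (G4) and (G5) are inherited by composition.

Each orbit of $h$ in (G2), (G3) and (G4) has boundedly many steps, and each step takes place near $0$ or in a compact subset of the limiting domain. By ($*$) it becomes a sparse orbit of $f$ of length $O(\tilde P)$. Also by ($*$), every negligible orbit of $h$ becomes a negligible orbit of $f$. This gives the remaining parts of (G2)--(G5).
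\end{proof}

\section{Pullbacks of external rays}\label{rays}

In this section $f=Q_\alpha$, where $\alpha$ is any sequence in $\M$ converging to a rational number. Let $K$ be the filled Julia set, and put $0'=-e^{2\pi i\alpha}$. The involution $z\mapsto0'-z$ exchanges $0$ with $0'$ and changes the first digit of every external angle.

\subsection{Tame arcs}

Let $R_\theta(s)$ be the point of angle $\theta$ and potential $2^{-s}$. We call $s$ its \emph{depth}. An \emph{arc} is a set $X=R_\theta[s,s']$ with $0\le s\le s'$. It is \emph{initial} if $s=0$ and $s'\ge1$. For a word $u$, put
$$u*X=R_{u\theta}[\,s+|u|,\,s'+|u|\,],\qquad uX=R_{u\theta}[\,0,\,s'+|u|\,],$$
the second only for initial arcs. Thus $u*X$ is a pullback of $X$ under $f^{|u|}$.

A sequence of arcs is \emph{tame} if it stays away from $0$, and it \emph{shrinks} if its diameter tends to $0$. A sequence of words $u$ is \emph{short} if the critical orbits of length $|u|$ are sparse.

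\begin{lemma}\label{dichotomy}
Let $X$ be a tame arc and $u$ a short nonempty word. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item $u*X$ shrinks.
\item $u*X$ stays away from $0$ and $0'$, and a subarc $Y\subset X$ shrinks if and only if $u*Y$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the angle of $X$ converges, and that $X$ converges in the Hausdorff topology to a continuum $X_\infty$ disjoint from some $\D_\eta$. The point $0$ is in the Julia set of the limiting polynomial. So one of its rays, with an angle different from the limiting angle of $X$, enters $\D_\eta$. That ray misses $X_\infty$, since the B\"ottcher coordinates converge. Hence $X_\infty$ does not separate $0$ from $\infty$, and it lies in a Jordan domain $V$ with $0\notin\overline V$.

Let $U$ be the component of $f^{-|u|}(V)$ containing $u*X$. It is simply connected and omits $0$ and $0'$. The degree of $f^{|u|}:U\to V$ is at most $2^m$, where $m$ is the number of times $i<|u|$ with $f^i(cv)\in V$. Since $u$ is short, this degree is bounded.

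Choose a Riemann map $\pi:\D\to U$ sending $0$ to an endpoint of $u*X$. The maps $f^{|u|}\circ\pi:\D\to V$ are proper of bounded degree, and their values at $0$ stay in a compact subset of $V$. So a subsequence converges to a proper map. It follows that the connected sets $\pi^{-1}(u*X)$ stay in a compact subset of $\D$. It also follows that $\pi^{-1}(u*Y)$ shrinks if and only if $Y$ does.

The maps $\pi$ are uniformly bounded, so we may assume that they converge. A constant limit gives (1). Otherwise, by Hurwitz's theorem, the limit is univalent and omits $0$ and $\lim0'$. This gives (2).
\end{proof}

For a word $u$, let $z(u)=R_{u\theta}(|u|)$ and $d(u)=\dist(z(u),K)$. The choice of $\theta$ is immaterial, because different choices give points at bounded hyperbolic distance in $\C\setminus K$. By Koebe's theorem, they change $z(u)$ by $O(d(u))$ and change $d(u)$ and $|z(u)|$ by bounded factors. Likewise,
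\begin{equation}\label{koebe}
d(u)\asymp\Diam\,(u*R_\theta[0,1]).
\end{equation}

Call a nonempty word $u$ \emph{good} if the following holds for every tame initial arc $X$, along every subsequence:
\begin{itemize}
\item if $d(u)\to0$, then $u*X$ shrinks;
\item if $d(u)$ is bounded below, then $u*X$ stays away from $0$ and $0'$.
\end{itemize}

\begin{lemma}\label{good}
Short nonempty words are good. If $u$ is good, $z(u)$ stays away from $0$, and $v$ is short, then $vu$ is good. In that case $d(u)\to0$ implies $d(vu)\to0$.
\end{lemma}

\begin{proof}
Let $X=R_\theta[0,s]$ be tame. Its subarc $Y=R_\theta[0,1]$ does not shrink. So the first claim follows from Lemma \ref{dichotomy} and \eqref{koebe}.

For the second claim, note that $u*X$ is tame in both cases of the definition. Apply Lemma \ref{dichotomy} to it and $v$. If $d(u)\to0$, then $u*X$ shrinks, and so does $vu*X$. If $d(u)$ is bounded below, then $u*Y$ does not shrink, and we conclude as for the first claim.
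\end{proof}

\subsection{Periodic rays}

Call a word $u$ \emph{tame} if $uX$ is tame for every tame initial arc $X$. The letters $0$ and $1$ are tame, because $f(0)=0$. A product of boundedly many tame words is tame. We say that the rays of a word \emph{land near zero} if all their landing points tend to $0$.

\begin{lemma}\label{trap}
Suppose that $A$ is tame and short, and that its rays land near zero. Let $u$ be a good suffix of a power of $A$, and let $X$ be a tame initial arc. Then $u*X$ stays away from $0'$.
\end{lemma}

\begin{proof}
Otherwise $d(u)\to0$ and $z(u)-0'\to0$ along a subsequence. Put $R=R_{uA^\infty}$, which is a ray of $A$. The arc $R_{A^\infty}[0,|A|]$ is tame and $u$ is good, so $R[\,|u|,|u|+|A|\,]$ shrinks to $0'$.

Since $R$ lands near zero, there is a first depth $s>|u|$ with $|R(s)-0'|=1/2$. The arc $R[\,|u|,s\,]$ is tame. Its pullback $R[\,|u|+|A|,s+|A|\,]$ begins near $0'$, so by Lemma \ref{dichotomy} it shrinks. Thus all of $R[\,|u|,s+|A|\,]$ shrinks to $0'$, contrary to the choice of $s$.
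\end{proof}

The next proposition is the core of the proof. Its first part carries tameness across a long run. Its second part is the estimate that confines a limb.

\begin{proposition}\label{key}
Let $A,B$ be tame words with $AB\ne BA$, $|B|\le|A|$, and $AB$ short. Suppose that the rays of $A$ land near zero. Let $k\ge1$ be integers such that all nonempty suffixes of $A^{k+2}$ are good.
\begin{enumerate}
\item The words $ABA^{k-1}$ and $ABA^k$ are tame.
\item Let $W$ be any product of these two words, and suppose that its rays land near zero. Then $A^{k+2}$ has a suffix $u$, with $|u|>(k-1)|A|$, for which $d(u)$ is bounded below.
\end{enumerate}
\end{proposition}

\begin{proof}
The word $AB$ is not a suffix of a power of $A$. If it were, then $B$ and hence $BA$ would be such suffixes too, forcing $AB=BA$. So we can write
$$AB=UbS,$$
where $b$ is a letter and $S$ is the longest suffix of $AB$ that is also a suffix of a power of $A$. If $\bar b$ denotes the other letter, then $\bar bS$ is a suffix of a power of $A$.

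(1) Let $m\in\{k-1,k\}$ and let $X$ be a tame initial arc. The arc $A^mX$ is a union of arcs $A^l*X_l$, $0\le l\le m$. Here $X_m=X$, and each other $X_l$ is an initial arc ending at depth $|A|$ whose angle begins with $A$. These arcs are uniformly tame.

By Lemma \ref{trap}, the arc $\bar bS*(A^mX)=\bigcup_l\bar bSA^l*X_l$ stays away from $0'$. Applying the involution, we see that $bS*(A^mX)$ is tame. By Lemma \ref{dichotomy}, its pullback $AB*(A^mX)$ either shrinks or stays away from $0$. This pullback is the part of $ABA^mX$ beyond depth $|AB|$. The part up to depth $|AB|$ is tame, since $AB$ is a tame word. So the whole arc is tame.

(2) Suppose not. Then along a subsequence $d(\bar bSA^m)\to0$ for both $m=k-1$ and $m=k$. For any tame initial arc $X$, the arc $\bar bSA^m*X$ shrinks, and by Lemma \ref{trap} it stays away from $0'$. So $bSA^m*X$ shrinks and is tame. By Lemma \ref{dichotomy},
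\begin{equation}\label{contract}
ABA^m*X\ \text{ shrinks for every tame initial arc $X$ and } m\in\{k-1,k\}.
\end{equation}

Call these two words \emph{blocks}, and consider the rays obtained by shifting $W^\infty$ by whole blocks. By (1), there is a small $\eta>0$ such that each of them lies in $\{|z|\ge2\eta\}$ until the end of its first block. They all land near zero, so they meet the circle $|z|=\eta$. Let $s$ be the least depth at which any of them does so.

Let this happen on $R_{W_1\theta}$, where $W_1$ is a block. Then $s>|W_1|$, and the arc $X=R_\theta[0,s]$ is tame by the minimality of $s$. The arc $W_1*X$ contains the points of $R_{W_1\theta}$ of depths $|W_1|$ and $s$. Their moduli differ by at least $\eta$. This contradicts \eqref{contract}.
\end{proof}

\section{Bounding limbs in $\M$}\label{limbs}

From now on $\HH,A,B,P,\beta,x,t$ and the gate $\Phi$ belong to the last long run, $j=N$. They do not depend on the length of that run, so we let $k$ be any sequence of integers tending to infinity.

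A sequence of parameters is \emph{admissible} if it is joined to $\beta$ by connected subsets of $\M$ on which $t\to0$. A \emph{$k$-limb} is a limb attached to $\partial\HH$ at a rational point $x\in[k,k+1]$. A sequence is \emph{$k$-admissible} if it is joined to the root of a $k$-limb by a connected subset of the closed limb on which $x-k=o(k)$. Such a sequence is admissible, because the arc $x\in[k,\infty]$ lies in $\partial\HH$.

\begin{lemma}\label{hyp}
For admissible parameters, $A$ and $B$ are tame, $AB$ is short, and the rays of $A$ land near zero. For $k$-admissible parameters, $\im x$ is bounded, and the rays of the label $W$ of the limb land near zero.
\end{lemma}

\begin{proof}
Let $E\subset\M$ be a connected subset of $\{|t|<t_0\}$. Consider a ray whose landing point is fixed by $f^P$ throughout $E$. The set of parameters in $E$ for which it lands on one of the two cycles of Proposition \ref{tower}(2) is closed, by (F2). It is also open: for $t\ne0$ the cycles are simple, and near $t=0$ they account for all nearby fixed points of $f^P$. So it is empty or all of $E$. With (F1), this proves both claims about landing.

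Admissible parameters are also admissible for each earlier long run, since consecutive points $\beta,\tilde\beta$ are joined by the arc $x\in[k+r,\infty]$ of that run. So the rays of the word kept in each earlier long run land near zero. By Proposition \ref{tower}(3), all words of length $O(P)$ are short, and hence good. We can therefore follow the algorithm of \S\ref{words}, starting from the tame letters. Proposition \ref{key}(1) preserves tameness across each earlier long run. The remaining moves are bounded in number and only form products. Thus $A$ and $B$ are tame.

Finally, a $k$-limb is disjoint from the two hyperbolic components that meet at $\beta$. So $\im x$ is bounded by Proposition \ref{tower}(2).
\end{proof}

\subsection{Passing through the gate}

Let $u_i$ be the suffix of length $i$ of a high power of $A$, and put
$$z_i=R_{u_iA^\infty}(i).$$
This is a backward orbit along the rays of $A$, and $\dist(z_i,K)\asymp d(u_i)$.

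\begin{lemma}\label{entry}
There are integers $s\ge1$ such that, at the parameter $\beta$, the arc $Y=u_s*R_{A^\infty}[0,P]$ is the image under $\Phi^-$ of a path $\Gamma$ from a point $w$ to $w-1$. The paths $\Gamma$ lie in a fixed compact subset of $\Omega^-$.
\end{lemma}

\begin{proof}
By (G5), the backward orbits $\Phi^-(w-m)$ converge to the parabolic cycle, so they enter a repelling petal. Let $\chi:\C\to\C$ be the Fatou parametrization of that petal, with $\chi(w+1)=f^P(\chi(w))$. Then $\Phi^-=\chi\circ g$ for an entire function $g$ commuting with $w\mapsto w+1$.

By (G5), $g(w)$ avoids the nonempty open set $\chi^{-1}(\C\setminus K)$ when $|\im w|$ is large. So the map induced by $g$ on $\C/\Z$ has no essential singularity at either end. Hence $g$ is a translation, and we may take $\chi=\Phi^-$.

By (F1), a ray $R$ of $A$ lands through this petal. Thus $R=\chi\circ\hat R$, where $\hat R(\sigma+P)=\hat R(\sigma)-1$ for all real $\sigma$. By (G5), $\im\hat R$ is uniformly bounded.

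Fix a large $M'$. The integers $s$ for which $R$ has angle $u_sA^\infty$ include a residue class modulo $P$. Take the least $s$ in that class with $\hat R[s,\infty)\subset\{\re w\le-M'\}$. By (G2), $\Phi^-$ is small on this half-plane, so $s\ge1$. The path $\Gamma=\hat R[s,s+P]$ has a point with real part greater than $-M'-1$. By (G1), $Y$ therefore has a point that stays away from $0$.

By \eqref{critical}, $u_s$ is short and hence good. The arc $R_{A^\infty}[0,P]$ is tame by Lemma \ref{hyp}. So $Y$ either shrinks or stays away from $0$, and in both cases it is tame. By (G2), $\Gamma$ is bounded.
\end{proof}

We do not yet know that $s=O(P)$; this will come from the next lemma. Fix a large integer $C_1$, and put
$$i_1=s+(\lfloor\re x\rfloor-C_1)P.$$

\begin{lemma}\label{passage}
Consider $k$-admissible parameters. Assume that $s=o(kP)$, and that the arc $Y$, parametrized by depth, differs by $o(1)$ from the arc at $\beta$.
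\begin{enumerate}
\item We have $z_{i_1}\in\Phi(Z)$ for a fixed compact set $Z\subset\Omega^+$.
\item For some $i$ with $(k-1)P<i\le(k+2)P$, the distance $\dist(z_i,K)$ is bounded below. If $i\ge i_1$, then so is $\dist(z_{i_1},K)$.
\item We have $\re x+s/P\le k+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G1), $Y=\Phi^-(\Gamma')$ for a path $\Gamma'$ close to $\Gamma$. Let $w$ be its initial point. By local injectivity and the functional equation, it ends at $w-1$. The paths $\Phi^-(\Gamma'-m)$ are thus successive lifts of $Y$ under $f^P$, so they continue the ray. Hence
\begin{equation}\label{through}
z_{s+mP}=\Phi(x+w-m)\qquad\text{for }0\le m\le\re x-C_1.
\end{equation}
This proves (1), and shows that $z_s$ and $z_{i_1}$ stay away from $0$.

By \eqref{critical}, words of length at most $s$, at most $i_1-s$, or at most $(k+2)P-i_1$ are short. Cutting at $s$ and $i_1$ and applying Lemma \ref{good}, we find that all nonempty suffixes of $A^{k+2}$ are good. Proposition \ref{key}(2) and Lemma \ref{hyp} now give the first part of (2). The second part follows from the last claim of Lemma \ref{good}.

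Write $i=s+mP-i'$ with $0\le i'<P$. Then $m=k-s/P+O(1)\to\infty$. If $\re x-m\to+\infty$ along a subsequence, then \eqref{through} and (G2) give $z_i=f^{i'}(z_{s+mP})\to0$. Since $0\in K$, this contradicts (2). So (3) holds.
\end{proof}

We record a consequence of Proposition \ref{tower}(3):
\begin{itemize}
\item[($**$)] For each fixed $m$, there is a disk about $t=0$ on which, for large $n$, the first $mP$ points of the critical orbit lie in $\D_3$.
\end{itemize}
These points are therefore equicontinuous functions of $t$ there.

\begin{lemma}\label{always}
We have $s=O(P)$, and Lemma \ref{passage} applies to all $k$-admissible parameters.
\end{lemma}

\begin{proof}
For each $n$, choose an integer $k'$ so large that $s\le k'P/n$, and that the arc $Y$ at the parameter $x=k'$ is within $1/n$ of the arc at $\beta$. These parameters are roots of $k'$-limbs, so they are $k'$-admissible. Lemma \ref{passage}(3) gives $s/P=O(1)$.

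By ($**$) with a large $m$, the potential of the critical point is smaller than the potential along $Y$ throughout a fixed disk about $t=0$. So the points of $Y$ are bounded holomorphic functions of $t$ on that disk. They therefore move by $o(1)$ when $t\to0$.
\end{proof}

\subsection{The size of a limb}

\begin{theorem}\label{window}
There is $C$ such that, for large $n$, every $k$-limb lies in $\{|x-k|\le C\}$.
\end{theorem}

\begin{proof}
Suppose that, along a subsequence, some $k$-limbs leave every disk $\{|x-k|\le\varrho\}$. Closed limbs are continua. So the component of the root in the intersection of the closed limb with such a disk reaches the boundary circle.

Letting $\varrho\to\infty$ slowly and applying Lemmas \ref{hyp} and \ref{passage}(3), we see that $|\im x|$ and $\re x-k$ are bounded above on these components. Hence for every integer $\ell\ge1$ there are $k$-admissible parameters $\alpha^\ell$ with
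$$\re x=k-\ell.$$

For large $\ell$, let $a_\ell=z_i$ and $y_\ell=z_{i_1}$ be the points given by Lemma \ref{passage} at the parameter $\alpha^\ell$. Then
$$f^{T_\ell}(a_\ell)=y_\ell\in\Phi(Z),\qquad T_\ell=i-i_1=(\ell+O(1))P.$$
There is $\delta>0$, independent of $\ell$, such that both points can be taken at distance at least $\delta$ from $K$ for large $n$. Otherwise a diagonal sequence, which is again $k$-admissible, would contradict Lemma \ref{passage}(2).

Let $Z'\subset\Omega^+$ be a compact neighborhood of $Z$. By (G1), we can fix $\eta\in(0,\delta/2)$ so that the disk $\Delta_\ell$ of radius $\eta$ about $y_\ell$ lies in $\Phi(Z')$, for any of the parameters $\alpha^{\ell'}$ and large $n$.

At the parameter $\alpha^\ell$, let $\psi$ be the branch of $f^{-T_\ell}$ on $\Delta_\ell$ that sends $y_\ell$ to $a_\ell$. It is a local isometry for the hyperbolic metric of $\C\setminus K$, so $|\psi'(y_\ell)|$ is bounded below. By Koebe's theorem, the image of the concentric disk of radius $\eta/2$ contains the disk of radius $2\delta'$ about $a_\ell$. Here $\delta'>0$ is independent of $\ell$.

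Now fix $\ell$ and vary the parameter. At $\alpha^\ell$, the critical values of $f^{T_\ell}$ lie in $K$, so they are at distance at least $\delta$ from $y_\ell$. By ($**$), they avoid $\Delta_\ell$ throughout a fixed disk about $t=0$. So $\psi$ extends to a bounded holomorphic function of $(t,z)$, and it changes by $o(1)$ when we pass to another parameter $\alpha^{\ell'}$. Consequently:
\begin{equation}\label{stable}
\text{at $\alpha^{\ell'}$, the map $f^{T_\ell}$ sends $\{|z-a_\ell|<\delta'\}$ into $\Delta_\ell\subset\Phi(Z')$.}
\end{equation}

The points $a_\ell$ are bounded. Pass to a subsequence in $n$ along which each of them converges. By the pigeonhole principle there are $\ell<\ell'$, with $\ell'-\ell$ as large as we like, such that $|a_\ell-a_{\ell'}|<\delta'$ for large $n$.

At the parameter $\alpha^{\ell'}$, \eqref{stable} gives $f^{T_\ell}(a_{\ell'})\in\Phi(Z')$. The point $y_{\ell'}$ is the image of this one under $T_{\ell'}-T_\ell=(\ell'-\ell+O(1))P$ further iterates. By (G2), $|y_{\ell'}|<\delta$ if $\ell'-\ell$ is large. This contradicts $\dist(y_{\ell'},K)\ge\delta$.
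\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha_n$ be the sequence of \S\ref{words}, and let $k$ be the length of its last long run. Then $\LL_{\alpha_n}$ is a $k$-limb, so it lies in $\{|x-k|\le C\}$ by Theorem \ref{window}. On this disk $|d\alpha/dx|\asymp(kP)^{-2}$, by Proposition \ref{tower}(1). By \eqref{period}, $kP\asymp\prod q_i$. This is the upper bound.

For the lower bound, use Proposition \ref{tower} with $j=N+1$. By part (2), the satellite component at $\alpha_n$ contains a half-plane in the corresponding coordinate $x$. This is a disk of fixed size in the coordinate $t$. By part (1) and Koebe's theorem, the component has diameter at least a constant times $\prod q_i^{-2}$. It is contained in $\LL_{\alpha_n}$.
\end{proof}

\subsection{Remarks on generalizations}

Theorem \ref{window} puts no condition on the continued fraction of the root $x\in[k,k+1]$, because the product $W$ in Proposition \ref{key} is arbitrary. The bound on the number of earlier runs is used in two inductions, Proposition \ref{tower} and Lemma \ref{hyp}. Both rest on compactness and give no effective constants, so the argument does not settle Milnor's conjecture for all $p/q$. The condition $|p_i/q_i|<\epsilon$ makes all the relevant cycles converge to the single point $0$. Without it, tame arcs would have to avoid a larger set.

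\end{document}
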